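\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnstr}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\acc}[1]{\fbox{$#1$}}

\begin{document}

\title{\textbf{Optimal Rebuilding of Zigzag Codes Follows from the MDS Property}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zigzag codes are MDS (maximum distance separable) array codes with $r$ parity nodes, $m+1$ systematic nodes and $r^m$ rows. Wang, Tamo and Bruck proved that, for prime $r$ and suitable coefficients, any $e\le r$ systematic nodes can be rebuilt by accessing a fraction $e/r$ of the surviving data, and that this fraction is optimal.

We give a short, self-contained proof. The parity elements are viewed as the points of a grid, and the information elements as its axis-parallel lines. On each slice of the grid spanned by the erased directions, rebuilding is then ordinary erasure decoding of the same code. This shows that (i) the theorem holds for every integer $r\ge2$, and (ii) it holds for \emph{every} choice of coefficients that makes the code MDS. In addition, (iii) when $r$ is a prime power, explicit coefficients are available over a field of size at most $r$ times the code length.
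\end{abstract}

\section{Introduction}

An $(n,k)$ MDS array code spreads a file over $n$ storage nodes so that any $k$ of them determine it. Such a code survives the loss of $r=n-k$ nodes. When only $e<r$ nodes are lost, one would like to restore them without reading everything that is left. The fraction of the surviving data that is read is called the \emph{rebuilding ratio}. The main result of Wang, Tamo and Bruck \cite{WTB} is that the zigzag code of \cite{TWB} attains the smallest possible ratio, $e/r$, for all sets of systematic erasures simultaneously. The purpose of this paper is to prove that result in a few lines.

The idea can be seen in Figure \ref{fig:grid}, which shows the $(6,3)$ zigzag code. Its $27$ parity elements are the cells of a $3\times3\times3$ cube. Its $27$ information elements are the axis-parallel lines of the cube, with one direction for each systematic node. A cell stores a linear combination of the three lines through it.

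Suppose that systematic nodes $0$ and $1$ are erased, so that the columns and rows of the three squares are unknown. We access the $18$ boxed cells and the $6$ lines of node $2$ through them, which is $2/3$ of the $36$ surviving elements. In each square, the boxed cells are \emph{all} the cells that belong to some two parity nodes. Two parity nodes are just what an MDS code needs to restore two systematic nodes, so each square can be decoded by itself. The general proof is the same.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\multicolumn{3}{c}{$y_2=0$}\\ \hline
\acc{P_0} & \acc{P_1} & $P_2$\\ \hline
\acc{P_1} & $P_2$ & \acc{P_0}\\ \hline
$P_2$ & \acc{P_0} & \acc{P_1}\\ \hline
\end{tabular}
\hspace{8mm}
\begin{tabular}{|c|c|c|}
\multicolumn{3}{c}{$y_2=1$}\\ \hline
\acc{P_1} & \acc{P_2} & $P_0$\\ \hline
\acc{P_2} & $P_0$ & \acc{P_1}\\ \hline
$P_0$ & \acc{P_1} & \acc{P_2}\\ \hline
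\end{tabular}
\hspace{8mm}
\begin{tabular}{|c|c|c|}
\multicolumn{3}{c}{$y_2=2$}\\ \hline
\acc{P_2} & \acc{P_0} & $P_1$\\ \hline
\acc{P_0} & $P_1$ & \acc{P_2}\\ \hline
$P_1$ & \acc{P_2} & \acc{P_0}\\ \hline
\end{tabular}
\caption{The $(6,3)$ zigzag code on the grid $\Z_3^3$. Rows are indexed by $y_0$ and columns by $y_1$. Cell $y$ is labeled by the parity node $P_{y_0+y_1+y_2}$ that stores it. The boxed cells, where $y_0+y_1\in\{0,1\}$, are accessed when systematic nodes $0$ and $1$ are erased.}
\label{fig:grid}
\end{figure}

The study of repair bandwidth began with Dimakis et al.\ \cite{Dimakis}, and the lower bound for several erasures in an MDS code is due to Cadambe et al.\ \cite{CJMRS}. Zigzag codes \cite{TWB} and the closely related permutation codes \cite{CHL} meet the bound for one systematic erasure. Independently of \cite{WTB}, Rawat, Koyluoglu and Vishwanath \cite{RKV} treated up to three systematic erasures in zigzag codes. Ye and Barg \cite{YB} constructed other codes, with larger nodes, that optimally repair any set of at most $r$ nodes, including parity nodes. Their repair scheme for a single node also splits into small independent systems. Zorgui and Wang \cite{ZW} give conditions under which a code designed for one erasure can repair several.

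The proof in \cite{WTB} first describes the admissible access sets through stabilizers and cosets. It then finds a suitable hyperplane, with two cases according to whether node $0$ is erased. Finally it uses Hall's marriage theorem and the Combinatorial Nullstellensatz to choose coefficients that make every rebuilding system invertible. These requirements are imposed in addition to the MDS property, and \cite{RKV} likewise adjusts the coefficients using perfect matchings. We access the same elements as \cite{WTB}. Our observation is that the additional requirements hold automatically, so all of these steps can be omitted.

The contributions of this paper are the following.
\begin{itemize}
\item We prove that the MDS property alone implies optimal rebuilding of the zigzag code (Lemma \ref{lem:slice}). This yields the theorem of \cite{WTB} for all MDS coefficients and all $r\ge2$ (Theorem \ref{thm:main}). In \cite{WTB}, $r$ is taken to be prime, with a remark that the arguments can be adapted to other $r$.
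\item As a supplement, we show that Cauchy coefficients suffice when $r$ is a power of the field characteristic. This extends an idea of Zhang, Kiah and Dau \cite{ZKD}, who proved the MDS property of Cauchy coefficients in characteristic two for zigzag codes with rows indexed by $\Z_2^m$.
\end{itemize}

Section \ref{sec:settings} defines the code and shows that it can be made MDS. Section \ref{sec:rebuild} proves the lower bound and the rebuilding theorem, and Section \ref{sec:summary} concludes. The existence of MDS coefficients and the lower bound are known. We include their standard proofs, so that the main theorem depends on no cited result.

\section{Problem Settings and Zigzag Codes}
\label{sec:settings}

Notation: $[i,j]=\{i,i+1,\dots,j\}$, $\Z_r$ is the ring of integers modulo $r$, and $\F$ is a finite field.

\subsection{Problem Settings}

An $(n,k)$ array code has $n$ nodes, each holding $p$ elements of $\F$. The information consists of $kp$ arbitrary elements, stored in $k$ \emph{systematic} nodes. The other $r=n-k$ nodes are \emph{parity} nodes. The code is \emph{MDS} if the contents of any $k$ nodes determine the information.

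Let $E$ be a set of $e$ erased systematic nodes, where $1\le e\le r$. A rebuilding scheme for $E$ accesses a fixed set of surviving elements and computes the erased nodes from them. Its \emph{rebuilding ratio} is the number of accessed elements divided by $(n-e)p$. In \cite{WTB} this ratio is averaged over $E$. Our upper and lower bounds hold for each $E$, and hence also on average.

\subsection{Zigzag Codes}

Fix integers $r\ge2$ and $m\ge1$, and put $k=m+1$, $n=k+r$ and $p=r^m$. Let $v_0=0$, and let $v_1,\dots,v_m$ be the standard basis of $\Z_r^m$. In the \emph{optimal zigzag code} of \cite{TWB,WTB}, the rows are indexed by $\Z_r^m$, and $a_{i,j}$ denotes the element in row $i$ of systematic node $j\in[0,m]$. Row $t$ of parity node $l\in\Z_r$ holds a linear combination, with nonzero coefficients, of the elements
\begin{equation}\label{eq:zigzag}
\{a_{i,j}:\ i+lv_j=t\}.
\end{equation}

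We use an equivalent description in which every systematic node, including node $0$, has its own coordinate, as it does in \cite{CHL}. The \emph{grid} is $\Z_r^k$, with points $y=(y_0,\dots,y_m)$. The \emph{level} of $y$ is $|y|=y_0+\dots+y_m\in\Z_r$. A \emph{line in direction $j$} is a set of $r$ points obtained by fixing all coordinates except $y_j$. Every line meets every level exactly once.

\begin{cnstr}[The optimal zigzag code on the grid]
\label{cnstr}
Fix nonzero coefficients $c_j(y)\in\F$. Systematic node $j$ stores one element for each line in direction $j$. We regard it as a function $a_j:\Z_r^k\to\F$ that is constant on these lines. Parity node $l$ stores the elements
\begin{equation}\label{eq:parity}
b(y)=\sum_{j=0}^{m}c_j(y)\,a_j(y),\qquad |y|=l.
\end{equation}
\end{cnstr}

To see that this is the same code, place row $t$ of parity node $l$ at the unique point $y$ of level $l$ with $(y_1,\dots,y_m)=t$. Place $a_{i,j}$ on the line in direction $j$ through the point of level $0$ whose last $m$ coordinates are $i$. After $l$ steps along this line, the level is $l$ and the last $m$ coordinates are $i+lv_j$. So the lines through $y$ carry exactly the elements \eqref{eq:zigzag}.

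\subsection{MDS Property of Zigzag Codes}

Part (i) of the next theorem is the usual generic choice of coefficients; see \cite{TWB,WTB,GFV}. Part (ii) is an explicit alternative, modeled on \cite{ZKD}, and is not needed for the main theorem.

\begin{thm}\label{thm:mds}
Construction \ref{cnstr} is MDS for suitable coefficients of the form $c_j(y)=c_{|y|,j}$ in each of the following cases.
\begin{itemize}
\item[(i)] The field $\F$ is sufficiently large in terms of $r$ and $m$.
\item[(ii)] The number $r$ is a power of the characteristic of $\F$, and $|\F|\ge n$. Here one can take $c_{l,j}=1/(\alpha_l-\beta_j)$, for any $n$ distinct elements $\alpha_0,\dots,\alpha_{r-1},\beta_0,\dots,\beta_m$ of $\F$.
\end{itemize}
\end{thm}

\begin{IEEEproof}
A set of $k$ nodes omits a set $J$ of systematic nodes and contains a set $L$ of parity nodes, with $|L|=|J|$. After the known systematic nodes are subtracted from \eqref{eq:parity}, we are left with a square system whose block matrix is
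\[
M_{L,J}=\bigl(c_{l,j}\,\Pi_{l,j}\bigr)_{l\in L,\ j\in J}.
\]
Here $\Pi_{l,j}$ is the permutation matrix that matches each line in direction $j$ with its point of level $l$. We need every $M_{L,J}$ with $|L|=|J|\ge1$ to be invertible. The case $|J|=1$ also ensures that the coefficients are nonzero.

Part (i): Match $L$ with $J$, and set $c_{l,j}=1$ on matched pairs and $c_{l,j}=0$ elsewhere. This turns $M_{L,J}$ into a permutation matrix, so $\det M_{L,J}$ is a nonzero polynomial in the $c_{l,j}$. The product of these polynomials over all $L,J$ is nonzero, and its degree depends only on $r$ and $m$. If $|\F|$ exceeds this degree, the product takes a nonzero value.

Part (ii): Let $\rho$ be the characteristic, and suppose that $V=\ker M_{L,J}$ is nonzero, so that $\rho$ divides $|V|$. The points of level $0$ form a group $H$ of order $r^m$. Translations by $H$ preserve levels and directions, so they act on $V$. Since $|H|$ is a power of $\rho$, each orbit has size $1$ or size divisible by $\rho$. Hence $0$ is not the only fixed element of $V$. But $H$ is transitive on the lines of each direction, so in a fixed element $(a_j)_{j\in J}$ every $a_j$ is a constant. We obtain a nonzero vector in the kernel of $(c_{l,j})_{l\in L,\,j\in J}$. This is impossible, because a square Cauchy matrix is invertible.
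\end{IEEEproof}

\section{Rebuilding Multiple Erasures}
\label{sec:rebuild}

Throughout this section, $E$ is a set of $e$ erased systematic nodes, with $1\le e\le r$.

\subsection{Lower Bound}

The following bound is from \cite{CJMRS}; see also \cite{WTB}. The averaging argument is that of \cite{RKV}.

\begin{thm}\label{thm:lower}
In any MDS array code, a rebuilding scheme for $E$ has ratio at least $e/r$. The same bound holds for the fraction of data transmitted if each surviving node may send a function of its contents.
\end{thm}

\begin{IEEEproof}
Let surviving node $h$ supply $\gamma_h$ elements, and let $R$ be any set of $r$ surviving nodes. The $k$ nodes outside $R$ determine the information, so they take all $|\F|^{kp}$ possible values. Hence there are $|\F|^{ep}$ codewords that vanish on the surviving nodes outside $R$ and are pairwise different on $E$. The data supplied by $R$ must distinguish them, so $\sum_{h\in R}\gamma_h\ge ep$. Averaging over $R$ shows that the mean of the $\gamma_h$ is at least $ep/r$.
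\end{IEEEproof}

\subsection{Rebuilding Algorithm}

Fix any $S\subseteq\Z_r$ of size $e$. Call a point $y$ \emph{selected} if
\[
\sigma(y):=\sum_{j\in E}y_j\ \in\ S.
\]
A \emph{slice} is a subset of the grid obtained by fixing all coordinates outside $E$. Every line whose direction is in $E$ lies within one slice. Algorithm \ref{alg} rebuilds the slices separately.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State For every selected point $y$, access $b(y)$ and the elements $a_j(y)$, $j\notin E$. Compute
\[
w(y)=b(y)-\sum_{j\notin E}c_j(y)\,a_j(y)=\sum_{j\in E}c_j(y)\,a_j(y).
\]
\State For every slice $Q$, solve the equations at the selected points of $Q$ for the erased elements whose lines lie in $Q$.
\end{algorithmic}
\caption{Rebuilding a set $E$ of systematic nodes.}
\label{alg}
\end{algorithm}

\begin{lem}\label{lem:slice}
If Construction \ref{cnstr} is MDS, then for every slice $Q$, the values of $w$ at the selected points of $Q$ determine the erased elements whose lines lie in $Q$.
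\end{lem}

\begin{IEEEproof}
Form a new information array by keeping these erased elements and replacing all other information elements by zero. Let $b'$ be its parity, given by \eqref{eq:parity}. Then $b'=\sum_{j\in E}c_ja_j$ on $Q$, and $b'=0$ outside $Q$. We show that $k$ entire nodes of the new codeword are known.

Its $k-e$ systematic nodes outside $E$ are zero. Next, let $s$ be the sum of the fixed coordinates of $Q$, so that $|y|=\sigma(y)+s$ on $Q$. Take any point $y$ whose level is in $S+s$. If $y\notin Q$, then $b'(y)=0$. If $y\in Q$, then $y$ is selected and $b'(y)=w(y)$. Thus the $e$ parity nodes indexed by $S+s$ are known as well. By the MDS property, the new information array is determined.
\end{IEEEproof}

We arrive at the main theorem, which contains Theorem 12 in the arXiv version of \cite{WTB}.\footnote{The length is printed there as $m+r$. With $m+1$ systematic nodes and $r$ parity nodes, it is $m+1+r$.}

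\begin{thm}\label{thm:main}
Let $r\ge2$ and $m\ge1$. Over every sufficiently large finite field, the optimal zigzag code with $k=m+1$, $n=k+r$ and $p=r^m$ can be made MDS. For every choice of field and coefficients that makes it MDS, and for every $1\le e\le r$, any $e$ systematic nodes can be rebuilt with ratio $e/r$. This ratio is optimal.
\end{thm}

\begin{IEEEproof}
The first statement is Theorem \ref{thm:mds}(i), and the last is Theorem \ref{thm:lower}. By Lemma \ref{lem:slice}, Algorithm \ref{alg} recovers every erased element, so it remains to count the accesses.

The map $\sigma$ takes each value in $\Z_r$ equally often, so a fraction $e/r$ of the points is selected. We therefore access a fraction $e/r$ of the parity elements. For $j\notin E$, the map $\sigma$ is constant on lines in direction $j$. Hence the selected points fill exactly a fraction $e/r$ of these lines, and we access a fraction $e/r$ of node $j$.
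\end{IEEEproof}

We close the section with some remarks.
\begin{itemize}
\item If $e<k$, the map $y\mapsto(\sigma(y),|y|)$ is a homomorphism onto $\Z_r^2$. So each individual parity node also supplies exactly a fraction $e/r$ of its elements.
\item In row $t$ of parity node $l$, the value of $\sigma$ is $\sum_{j\in E}t_j$ if $0\notin E$, and $l-\sum_{j\notin E}t_j$ if $0\in E$. These are the two access patterns in \cite[Example 2]{WTB}.
\item Algorithm \ref{alg} solves $r^{k-e}$ independent square systems of order $er^{e-1}$. This order does not depend on $k$.
\item It is shown in \cite{TWB} that the code can be made MDS over $\F_3$ when $r=2$, and over $\F_4$ when $r=3$. Theorem \ref{thm:main} applies to these coefficients without further checking. It also applies to the Cauchy coefficients of Theorem \ref{thm:mds}(ii). So for every prime power $r$, and in particular for every prime $r$, there is an explicit code with optimal rebuilding over a field with at most $rn$ elements.
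\end{itemize}

\section{Summary}
\label{sec:summary}

We showed that rebuilding $e$ systematic nodes of the optimal zigzag code amounts to one MDS decoding on each slice of a grid. The optimal ratio $e/r$ therefore requires nothing of the coefficients beyond the MDS property. The other results of \cite{WTB}, on general zigzag codes, parity rebuilding and error correction, were not considered here.

The field size needed by zigzag codes with $r>3$ was raised as a problem in \cite{WTB}. By Theorem \ref{thm:main}, requiring optimal rebuilding of multiple erasures does not increase it. Theorem \ref{thm:mds}(ii) bounds it by $rn$ when $r$ is a prime power. We do not know whether a similar bound holds for the remaining values of $r$.

\end{document}
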